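\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bpe}{bpe}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Power boundedness and bounded point evaluations]{Power bounded weighted composition operators and bounded point evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kalmes' characterization of power bounded, topologizable, and mean ergodic (weighted) composition operators on kernels of hypoelliptic differential operators with at most one characteristic direction. Runge type approximation is replaced by the fact that a fundamental solution cannot be supported at a single point. The proof treats elliptic and parabolic operators together, and it removes two hypotheses from the theorem.
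\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main result of Kalmes \cite{K} on weighted composition operators $C_{w,\psi}(f)=w\cdot(f\circ\psi)$. The result concerns the kernel $C_P^\infty(X)$ of a hypoelliptic differential operator $P(\partial)$ with at most one characteristic direction, on a $P$-convex open set $X\subseteq\R^d$. Under a mild condition on the zeros of $w$, it says that $C_{w,\psi}$ is topologizable exactly when $\psi$ has stable orbits, and power bounded exactly when, in addition, the orbit of $w$ is bounded. For $w=1$ both properties are equivalent to (uniform) mean ergodicity. See \cite[Theorems 4.5, 4.6 a), and 4.7]{K}. The holomorphic case is due to Bonet and Doma\'nski \cite{BD} and, with weights, to Beltr\'an-Meneu, G\'omez-Collado, Jord\'a, and Jornet \cite{BGJJ}.

The difficulty is to deduce stable orbits from topologizability. In \cite{K} this is done by approximating solutions on the union of a small ball and a member of a special exhaustion of $X$. That requires a topological analysis of the complements of these unions and of their hyperplane sections. It then requires the Lax--Malgrange Theorem for elliptic operators and, for the others, the Runge type theorem of \cite{KRunge}, which in turn rests on a criterion of Tr\`eves and on a geometric characterization of $P$-convexity. The sequel \cite{KDist} on distributions follows the same route.

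We need none of these steps. Topologizability bounds the evaluations at points of an orbit by one fixed seminorm. By duality, such a bound at a point $y$ yields a compactly supported distribution which near $y$ is a fundamental solution. If $y$ lies outside an explicit compact set, this distribution must vanish in a punctured neighborhood of $y$, which is impossible. The argument uses three textbook facts on differential operators, stated in section \ref{kernels}, all of which also enter the original proof. It dispenses with the hypotheses $P(0)=0$ and $d\geq3$ made in parts of the original theorem, so that it also covers the heat operator in one space variable.

The tools have a long history. The duality goes back to Malgrange \cite{M}. Bounded point evaluations for elliptic equations were studied by Bagby and Brennan \cite{BB}, and were related to fundamental solutions by Fernstr\"om and Polking \cite{FP}. Locating supports by Holmgren's theorem and the minimum principle is a standard method, see \cite[Section 10.8]{H}. It is used in \cite{KRunge} and \cite{DK}, where the hull $\widehat L$ defined below also occurs. Our contribution is to apply this method directly to a single point evaluation.

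Section \ref{spaces} fixes the setting, section \ref{power} contains the operator theory, and section \ref{kernels} completes the proof of the main result, Theorem \ref{main}. The final section \ref{nonhypo} deals with the supplement \cite[Theorem 4.6 b)]{K} on non-hypoelliptic operators. One implication of that supplement is derived in \cite{K} from a general statement to which we give a counterexample. We prove this one implication only under an additional hypothesis, and the others as stated.

For notation from distribution theory we refer to \cite{H}. We write $\|f\|_K=\sup_K|f|$ and $\|f\|_{l,K}=\max_{|\alpha|\leq l}\|\partial^\alpha f\|_K$. Results of \cite{K} are numbered as in the arXiv version.

\section{Function spaces and bounded point evaluations}\label{spaces}

Let $X$ be a locally compact Hausdorff space. Let $E\subseteq C(X)$ be a locally convex space of real or complex functions whose topology is at least as fine as the compact-open topology.

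\begin{definition}
The set of \emph{bounded point evaluations} of a seminorm $q$ on $E$ is
$$\bpe(q):=\{y\in X;\ \exists\,C>0\ \forall\,f\in E:\ |f(y)|\leq Cq(f)\}.$$
We say that $E$ has property (B) if $\bpe(q)$ is relatively compact in $X$ for every continuous seminorm $q$.
\end{definition}

\textbf{General assumption.} The weight $w$ and the symbol $\psi:X\to X$ are continuous, and $T:=C_{w,\psi}$ is a continuous operator on $E$. We use the notation $Tf=w\cdot(f\circ\psi)$ for all $f\in C(X)$. Thus
$$T^mf=w_m\cdot(f\circ\psi^m),\qquad w_m:=\prod_{j=0}^{m-1}w\circ\psi^j=T^{m-1}w.$$
As in \cite{K}, we consider the condition
\begin{equation}\tag{D}
\{x\in X;\ w(\psi^j(x))\neq0\}\text{ is dense in $X$ for every }j\in\N_0.
\end{equation}
These sets are open, so (D) implies that each set $\{w_m\neq0\}$ is dense.

\section{Power boundedness and related properties}\label{power}

\begin{definition}
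The operator $T$ is \emph{topologizable} if for each continuous seminorm $p$ there are a continuous seminorm $q$ and numbers $\gamma_m>0$ with
$$p(T^mf)\leq\gamma_m\,q(f)\qquad(f\in E,\ m\in\N).$$
It is \emph{$m$-topologizable} if one can take $\gamma_m=\gamma^m$ with $\gamma$ depending on $p$, and \emph{power bounded} if one can take $\gamma_m=1$. It is \emph{(uniformly) mean ergodic} if the means $T_{[n]}=\frac1n\sum_{m=1}^nT^m$ converge pointwise (uniformly on bounded sets). The symbol $\psi$ has \emph{stable orbits} if $\bigcup_{m\geq0}\psi^m(K)$ is relatively compact in $X$ for each compact $K\subseteq X$.
\end{definition}

\begin{proposition}\label{necessary}
Assume \textup{(B)} and \textup{(D)}. If $T$ is topologizable, then $\psi$ has stable orbits.
\end{proposition}

\begin{proof}
Let $V$ be a relatively compact open neighborhood of a compact set $K$. Choose $q$ and $\gamma_m$ for the seminorm $p=\|\cdot\|_{\overline V}$. Then
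$$|w_m(x)|\,|f(\psi^m(x))|\leq\gamma_m\,q(f)\qquad(x\in V,\ f\in E).$$
So $\psi^m$ maps the dense subset $V\cap\{w_m\neq0\}$ of $V$ into $\bpe(q)$. Hence $\psi^m(K)$ lies in the compact set $\overline{\bpe(q)}$ for all $m\in\N$.
\end{proof}

\begin{theorem}\label{general}
Assume \textup{(B)} and \textup{(D)}. Suppose that $E$ carries the compact-open topology and that its elements have no common zero.
\begin{enumerate}
\item[a)] Topologizability of $T$, $m$-topologizability of $T$, and stability of the orbits of $\psi$ are equivalent.
\item[b)] $T$ is power bounded if and only if these conditions hold and $\{T^mw;\,m\in\N\}$ is bounded in $C(X)$.
\item[c)] If $w=1$ and $E$ is a Fr\'echet--Montel space, then power boundedness, uniform mean ergodicity, and mean ergodicity are each equivalent to the conditions in a).
\end{enumerate}
\end{theorem}

\begin{proof}
If $K,L\subseteq X$ are compact and $\psi^m(K)\subseteq L$ for all $m\geq0$, then
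\begin{equation}\label{estimate}
\|T^mf\|_K\leq\|w_m\|_K\|f\|_L\leq(1+\|w\|_L)^m\|f\|_L.
\end{equation}
Together with Proposition \ref{necessary} this proves a) and the sufficiency in b).

If $T$ is power bounded, the orbits are stable by a). Given $K$, take $L$ as above and choose $f_1,\ldots,f_k\in E$ with $\sum_i|f_i|\geq1$ on $L$. Then $\|w_m\|_K\leq\sum_i\|T^mf_i\|_K$, which is bounded in $m$. This proves b).

For $w=1$, the conditions in a) imply power boundedness by b). Every power bounded operator on a Fr\'echet--Montel space is uniformly mean ergodic \cite[Proposition 2.8]{ABR}, and hence mean ergodic. Finally, if $T$ is mean ergodic, the operators $\frac1nT^n=T_{[n]}-\frac{n-1}{n}T_{[n-1]}$ are pointwise bounded. By the Banach--Steinhaus Theorem they are equicontinuous, so $T$ is topologizable.
\end{proof}

\begin{remark}
Theorem \ref{general} contains the abstract results \cite[Corollary 3.6, Theorem 3.7, Corollary 3.8]{K}, although we shall not need this. There $E=\mathscr F(X)$ for a locally convex sheaf $\mathscr F$ with continuous restrictions and point evaluations, and $E$ is the projective limit of the spaces $\mathscr F(X_n)$ for an open, relatively compact exhaustion $(X_n)$. The hypotheses provide, for each $y\in X\setminus\overline{X}_n$, a function $g\in E$ with $g(y)\neq0$ and an open neighborhood $U\subseteq X\setminus\overline X_n$ of $y$ such that the restrictions of the functions in $E$ are dense in $\mathscr F(X_n\cup U)$.

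Property (B) follows by condensing the argument of \cite[Proposition 3.4]{K}. Each continuous seminorm on $E$ is dominated by $f\mapsto q(f|_{X_n})$ for some $n$ and some continuous seminorm $q$ on $\mathscr F(X_n)$. For $y\notin\overline X_n$, an estimate $|f(y)|\leq Cq(f|_{X_n})$ on $E$ would extend by density to $\mathscr F(X_n\cup U)$. But it fails for the function equal to $0$ on $X_n$ and to $g$ on $U$.
\end{remark}

\section{Weighted composition operators on kernels of differential operators}\label{kernels}

From now on $d\geq2$, and $P$ is a non-constant complex polynomial in $d$ variables such that the set $Z$ of real zeros of its principal part is contained in a line through the origin. We call the translates of $Z^\perp$ \emph{leaves}. If $P$ is elliptic, the only leaf is $\R^d$. Otherwise the leaves are precisely the characteristic hyperplanes, both for $P$ and for $\check P(\xi):=P(-\xi)$.

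For an open set $X\subseteq\R^d$ we put $d_X(x):=\dist(x,\R^d\setminus X)\in[0,\infty]$ and consider the closed subspace
$$C_P^\infty(X):=\{f\in C^\infty(X);\ P(\partial)f=0\}$$
of the Fr\'echet--Montel space $C^\infty(X)$. A weighted composition operator which maps $C_P^\infty(X)$ into itself is continuous by the Closed Graph Theorem. We use the following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Malgrange's theorem} \cite[Section 10.6 and Corollary 10.8.2]{H}. The set $X$ is $P$-convex for supports if and only if $P(\partial)$ is surjective on $C^\infty(X)$. For elliptic $P$ every open set has this property.
\item[(F2)] \emph{Holmgren's theorem} \cite[Theorem 8.6.8]{H}. Let $Y_1\subseteq Y_2$ be open and convex, and suppose that every characteristic hyperplane which meets $Y_2$ also meets $Y_1$. If $u\in\mathscr D'(Y_2)$ satisfies $\check P(\partial)u=0$ and vanishes in $Y_1$, then $u=0$.
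\item[(F3)] \emph{The minimum principle} \cite[Theorem 10.8.1]{H}. Let $X$ be $P$-convex for supports, $H$ a characteristic hyperplane, and $A\subseteq X\cap H$ compact and non-empty. Then $\min_Ad_X=\min_{\partial_HA}d_X$, where $\partial_HA$ is the boundary of $A$ relative to $H$.
\end{enumerate}
The conclusion of (F3) also holds for $H=\R^d$, because a segment from a point of $A$ to a nearest point of $\R^d\setminus X$ meets $\partial A$.

For a non-empty compact set $L\subseteq X$ let
$$\widehat L:=\{x\in\conv L;\ d_X(x)\geq\min\nolimits_Ld_X\}.$$
This is a compact subset of $X$ containing $L$. A compact subset $A$ of a leaf $H$ lies in the convex hull of $\partial_HA$. So if $X$ is $P$-convex for supports, (F3) gives, for every leaf $H$ and every compact $A\subseteq X\cap H$,
\begin{equation}\label{hull}
\partial_HA\subseteq L\quad\Longrightarrow\quad A\subseteq\widehat L.
\end{equation}

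\begin{proposition}\label{key}
Let $X$ be $P$-convex for supports, and suppose that $P$ is hypoelliptic or that $d\geq3$. Then on $C_P^\infty(X)$ we have $\bpe(\|\cdot\|_{l,L})\subseteq\widehat L$ for all $l\in\N_0$ and all non-empty compact $L\subseteq X$. In particular, $C_P^\infty(X)$ has property \textup{(B)}.
\end{proposition}

\begin{proof}
Suppose that $y\in X\setminus\widehat L$ and $|f(y)|\leq C\|f\|_{l,L}$ for all $f\in C_P^\infty(X)$. By the Hahn--Banach Theorem there is a distribution $\mu$ supported in $L$ such that $\delta_y-\mu$ vanishes on $C_P^\infty(X)$. By (F1) and the Open Mapping Theorem, this functional factors continuously through $P(\partial)$. That is, there is $u\in\mathscr E'(X)$ with
\begin{equation}\label{fundamental}
\check P(\partial)u=\delta_y-\mu.
\end{equation}
Let $B\subseteq X\setminus\widehat L$ be an open ball about $y$. We show that $u=0$ in $B\setminus\{y\}$.

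Let $H$ be a leaf and $A:=H\cap\supp u$. We claim that
\begin{equation}\label{boundary}
\partial_HA\subseteq L\cup\{y\}.
\end{equation}
Otherwise there are $z\in\partial_HA$ and an open ball $U$ about $z$ in which $\check P(\partial)u=0$. Pick $z'\in(U\cap H)\setminus A$. For small $\varepsilon>0$, the distribution $u$ vanishes in the ball $Y_1:=B(z',\varepsilon)$, and $Y_2:=[z,z']+B(0,\varepsilon)$ lies in $U$. Every characteristic hyperplane is parallel to the segment $[z,z']$, so (F2) gives $u=0$ in $Y_2$. This contradicts $z\in\supp u$ and proves \eqref{boundary}.

If $y\notin\partial_HA$, then $A\subseteq\widehat L$ by \eqref{boundary} and \eqref{hull}, so $A$ misses $B$. If $y\in\partial_HA$ and $\dim H\geq2$, then $(B\cap H)\setminus\{y\}$ is connected, contains a point outside $A$, and misses $\partial_HA$ by \eqref{boundary}. Hence it misses $A$. Since the leaves cover $\R^d$, we obtain $u=0$ in $B\setminus\{y\}$ unless the leaves are lines.

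If the leaves are lines, then $d=2$, so $P$ and $\check P$ are hypoelliptic and $u$ is smooth in $B\setminus\{y\}$. We have just seen that $u$ vanishes in $B$ off the leaf through $y$. By continuity, $u=0$ in $B\setminus\{y\}$ in this case too.

Consequently $u=Q(\partial)\delta_y$ in $B$ for some polynomial $Q$. Now \eqref{fundamental} gives $\check PQ=1$, which is impossible since $P$ is not constant.
\end{proof}

We can now prove the main result. It contains \cite[Theorems 4.6 a) and 4.7]{K}.

\begin{theorem}\label{main}
Let $P$ be a non-constant hypoelliptic polynomial in $d\geq2$ variables such that the real zeros of its principal part lie in a one-dimensional subspace. Let $X\subseteq\R^d$ be open and $P$-convex for supports. Let $w\in C(X)$ and the continuous map $\psi:X\to X$ satisfy \textup{(D)}, and suppose that $C_{w,\psi}$ maps $C_P^\infty(X)$ into itself.
\begin{enumerate}
\item[a)] The following are equivalent.
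\begin{enumerate}
\item[i)] $C_{w,\psi}$ is $m$-topologizable on $C_P^\infty(X)$.
\item[ii)] $C_{w,\psi}$ is topologizable on $C_P^\infty(X)$.
\item[iii)] $\psi$ has stable orbits.
\end{enumerate}
\item[b)] $C_{w,\psi}$ is power bounded on $C_P^\infty(X)$ if and only if these conditions hold and $\{C_{w,\psi}^m(w);\,m\in\N\}$ is bounded in $C(X)$.
\item[c)] For $w=1$, where \textup{(D)} is automatic, power boundedness, uniform mean ergodicity, and mean ergodicity are each equivalent to the conditions in a).
\end{enumerate}
\end{theorem}

\begin{proof}
By hypoellipticity, the Fr\'echet--Montel space $C_P^\infty(X)$ is closed in $C(X)$. It therefore carries the compact-open topology, by the Open Mapping Theorem. It contains the zero-free function $x\mapsto\exp(\sum_j\zeta_jx_j)$ for any complex zero $\zeta$ of $P$, and it has property (B) by Proposition \ref{key}. So Theorem \ref{general} applies.
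\end{proof}

For elliptic operators we recover \cite[Theorem 4.5]{K}.

\begin{corollary}
Let $P$ be elliptic with $P(0)=0$, and let $X\subseteq\R^d$ be any open set. Let $w\in C(X)$ vanish identically on no component of $X$, and let $\psi:X\to X$ be continuous and locally injective. If $C_{w,\psi}$ maps $C_P^\infty(X)$ into itself, then the conclusions of Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
Elliptic polynomials are hypoelliptic and $X$ is $P$-convex by (F1), so only (D) has to be checked. The function $w=C_{w,\psi}(1)$ solves $P(\partial)w=0$ and is therefore real analytic \cite[Theorem 8.6.1]{H}. Thus $\{w\neq0\}$ is dense. Each $\psi^j$ is open by invariance of domain, and preimages of dense sets under open maps are dense.
\end{proof}

\section{Non-hypoelliptic operators}\label{nonhypo}

For $d\geq3$, Proposition \ref{key} does not require hypoellipticity. This leads to the following result, in which $\psi_1,\ldots,\psi_d$ are the components of $\psi$.

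\begin{theorem}\label{smooth}
Let $d\geq3$, let $P$ be as at the beginning of section \ref{kernels}, and let $X$ be $P$-convex for supports. Suppose that $w,\psi_1,\ldots,\psi_d\in C_P^\infty(X)$, that \textup{(D)} holds, and that $T=C_{w,\psi}$ maps $C_P^\infty(X)$ into itself. Then $T$ is topologizable if and only if $\psi$ has stable orbits. Moreover, consider the following conditions.
\begin{enumerate}
\item[i)] $T$ is power bounded.
\item[ii)] $T$ is topologizable and the $T$-orbits of $w,\psi_1,\ldots,\psi_d$ are bounded in $C^\infty(X)$.
\item[iii)] $\psi$ has stable orbits and the $T$-orbits of $w,\psi_1,\ldots,\psi_d$ are bounded in $C^\infty(X)$.
\end{enumerate}
Then i) $\Rightarrow$ ii) $\Leftrightarrow$ iii). The implication iii) $\Rightarrow$ i) holds if $(\psi^m)_{m\in\N}$ is bounded in $C^\infty(X)^d$. It also holds if $\inf_m\min_K|w_m|>0$ for every non-empty compact $K\subseteq X$, in particular if $w=1$.
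\end{theorem}

\begin{proof}
If $\psi^m(K)\subseteq L$, the product and chain rules give
\begin{equation}\label{chain}
\|T^mf\|_{l,K}\leq c_{l,d}\,\|w_m\|_{l,K}\,(1+\|\psi^m\|_{l,K})^l\,\|f\|_{l,L}.
\end{equation}
So stable orbits imply topologizability. The converse follows from Propositions \ref{necessary} and \ref{key}, and i) $\Rightarrow$ ii) $\Leftrightarrow$ iii) is then immediate. If iii) holds and $(\psi^m)$ is bounded, \eqref{chain} gives i). Under the lower bound on $|w_m|$, boundedness of $(\psi^m)$ follows from iii) and the identity $(\psi^{m+1})_c=T^m(\psi_c)/w_m$.
\end{proof}

In \cite[Theorem 4.6 b)]{K}, where $w=T1$ belongs to the kernel because $P(0)=0$, the implication iii) $\Rightarrow$ i) is stated without an additional hypothesis. It is deduced from the same implication for general sheaves of smooth functions \cite[Theorem 3.13]{K}. The proof of the latter rests on \eqref{chain}, which needs bounds for $\psi^m$, whereas iii) provides bounds for $w_m\psi^{m+1}$. In fact that general implication is false.

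\begin{example}
Let $X=\C\setminus\{0\}\subseteq\R^2$ and $M(\zeta)=(2\zeta+1)/(\zeta+2)$. The map $M$ preserves the unit circle. Put
$$\psi(z):=M(z/|z|),\qquad w:=\tfrac19|\psi+2|^2,$$
and consider $T=C_{w,\psi}$ on $C^\infty(X)$. The hypotheses of \cite[Theorem 3.13]{K} hold, since $w>0$ and the approximation hypothesis on the sheaf $C^\infty$ follows from the existence of cut-off functions. Since $|\psi|=1$, the orbits of $\psi$ are stable and
$$T1=\tfrac19(5+2\psi+2\overline\psi),\quad T\psi=\tfrac19(4+4\psi+\overline\psi),\quad T\overline\psi=\tfrac19(4+\psi+4\overline\psi).$$
Thus the convex hull of $\{1,\psi,\overline\psi\}$ is $T$-invariant, and the $T$-orbits of $w$, $\operatorname{Re}\psi$, and $\operatorname{Im}\psi$ are bounded in $C^\infty(X)$.

On the other hand, $M(-1)=-1$, $M'(-1)=3$, and $w(-1)=\frac19$. For $f(z)=(z+1)^3$ and each fixed $m$ it follows that
$$(T^mf)(-e^{i\theta})=i\,3^m\theta^3+O(\theta^4)\qquad(\theta\to0).$$
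So $(T^mf)$ is unbounded in $C^\infty(X)$, and $T$ is not power bounded.
\end{example}

The space in this example is not one of the kernels in Theorem \ref{smooth}. We do not decide whether iii) $\Rightarrow$ i) holds on those kernels for arbitrary weights. The hypoelliptic results of section \ref{kernels} do not depend on this question.

\end{document}
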